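# Optimal Representations of Cellular Automata by a Measure and an Indicator Function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boccara, Fukś and Geurten showed that every two-state cellular automaton rule is an average with respect to a probability measure $p$ on $\mathbf Z$, followed by the indicator function of a set $A\subset[0,1]$. We determine how simple $A$ can be and how slowly $p$ can decay. For every rule with $n$ inputs, $A$ can be chosen as a union of at most $2^{n-2}+2^{n/2+O(\sqrt n)}$ intervals. For almost every rule, the least possible number is $2^{n-2}-\big(\sqrt{(\ln2)/8}+o(1)\big)\,n2^{n/2}$. We also characterize the decay profiles dominated by a single measure that represents all rules. For the profile $|k|^{-\alpha}$, the condition is $\alpha>2$.

## 1. The Interval Number

In many models of collective behavior, each element responds to a weighted average of the states of the others. The automata networks of Boccara, Fukś and Geurten [1] are of this kind. Given a probability measure $p$ on $\mathbf Z$ and a set $A\subset[0,1]$, their evolution operator acts on $\mathcal S=\{0,1\}^{\mathbf Z}$ by
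$$F_{p,A}(x)(i)=I_A\Big(\sum_{k\in\mathbf Z}p(k)\,x(i+k)\Big).$$
A cellular automaton (CA) rule with $n$ inputs is a map $f:\{0,1\}^n\to\{0,1\}$. Its operator is
$$F_f(x)(i)=f\big(x(i+k_1),\dots,x(i+k_n)\big),$$
where $k_1,\dots,k_n$ are distinct integers. A rule of radius $r$ has $n=2r+1$.

The main theorem of [1] says that every $F_f$ equals some $F_{p,A}$. We seek the best such representation. The *interval number* $\tau(f)$ is the least number of intervals making up $A$, over all pairs with $F_{p,A}=F_f$.

In the form that applies to all rules, the argument of [1] takes rapidly decreasing weights, which sort the blocks $x\in\{0,1\}^n$ lexicographically. It gives $\tau(f)\le2^{n-1}$. Even with the best ranking of the inputs, it can use $2^n/3+O(1)$ intervals (Example 1).

The same question arises for the multithreshold elements of Haring [2,3], with two thresholds for each interval. Duch [4] asks for the least $k$ such that every Boolean function of $n$ variables can be projected onto a line in $k$ homogeneous clusters. Counting arguments of the kind used by Olafsson and Abu-Mostafa [5] give lower bounds, and $\max_f\tau(f)\ge2^{n-2}-O(n2^{n/2})$ follows routinely in this way. We know of no earlier upper bound with the same leading term.

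We prove such a bound in this section. Section 2 finds the exact second term for almost all rules, and Section 3 treats measures that represent all rules at once. Asymptotic statements refer to $n\to\infty$ and are uniform in $f$.

We first restate the problem. Put $N=2^n$ and $g=2f-1$. Call $w\in\mathbf R^n$ *generic* if the $N$ numbers $w\cdot x$ are distinct. Joining the blocks in increasing order of $w\cdot x$ gives a path $\Pi_w$.

The number $\tau(f)$ is the least number of runs of ones of $f$ along $\Pi_w$, over all positive generic $w$. Indeed, if $F_{p,A}=F_f$, placing zeros outside the neighborhood shows that $f(x)=I_A(w\cdot x)$ with $w_j=p(k_j)$. A small positive generic perturbation of $w$ only breaks ties between blocks with the same value of $f$. It therefore produces no more runs of ones than $A$ has intervals.

Conversely, let $w$ be positive and generic, with sum 1. Put $p(k_j)=(1-\epsilon)w_j$ and spread the mass $\epsilon$ over the other sites in any way. For small $\epsilon$, the $N$ cylinder sets are mapped into disjoint intervals, in the order of $\Pi_w$. One interval for each run of ones then suffices.

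Let
$$C(w)=\sum_{\{x,y\}\in\Pi_w}g(x)g(y),$$
and let $C^*$ be its maximum over positive generic $w$. Since $f$ changes value $(N-1-C(w))/2$ times along $\Pi_w$,
$$\tau(f)=\frac{N-C^*}{4}+O(1).\tag{1}$$

**Theorem 1.** *Every rule $f$ with $n$ inputs satisfies*
$$\tau(f)\le2^{n-2}+2^{n/2+O(\sqrt n)}.$$
*This bound is achieved with weights on the neighborhood proportional, in some order, to $2,4,\dots,2^{n-1}$ and one odd positive integer.*

The proof averages $C(w)$ over these weights. It then shows that the averages cannot be strongly negative at every scale of the odd weight.

*The weights.* Write a block as $(z,i)$, where $z$ is one input and the others are the binary digits of an integer $0\le i<N/2$. For an integer $0\le t<N/2$, take
$$w\cdot x=2i+(2t+1)z.$$
This $w$ is positive and generic. The blocks $(0,i+t)$, $(1,i)$ and $(0,i+t+1)$, when they exist, receive consecutive integers. Put
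$$b(t)=\sum_{0\le i<N/2-t}g(1,i)\,g(0,i+t).$$
Then $b(t)+b(t+1)$ accounts for all but $2t$ edges of $\Pi_w$. Let $N\Gamma$ be the largest $C(w)$ over all $t$ and all $n!$ assignments of the inputs. We have
$$N\Gamma\ge b(t)+b(t+1)-2t.\tag{2}$$
By (1), it is enough to prove $\Gamma\ge-2^{-n/2+O(\sqrt n)}$.

*The averages.* Let $U=\begin{pmatrix}0&1\\0&0\end{pmatrix}$ and $D=U^T$. Write $U_a,D_a$ for these matrices acting on input $a$ of a function on $\{0,1\}^n$. For $u+v\le n$, define
$$\langle U^uD^v\rangle=N^{-1}\,\mathbf E\;g^TU_{a_1}\cdots U_{a_u}D_{a_{u+1}}\cdots D_{a_{u+v}}\,g,$$
where the $a_j$ are distinct inputs chosen uniformly at random. Extend this linearly to polynomials of degree at most $n$ in two commuting symbols $U,D$. The matrix inside the expectation has $2^{n-u-v}$ nonzero entries, all equal to 1, so
$$|\langle U^uD^v\rangle|\le2^{-u-v}.\tag{3}$$
Put $X=U+D$ and $J=1+X$.

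Let $s_t^k$ be the sum of $U^uD^v$ over all expansions $t=\sum_{j<k}c_j2^j$ with $c_j\in\{0,\pm1\}$. Here $u$ counts the digits $1$ and $v$ counts the digits $-1$. Sorting the pairs $(i,i+t)$ by their digitwise difference shows that the average of $b(t)/N$ over the assignments is $\langle Ds_t^{n-1}\rangle$. Considering the lowest digit gives
$$s_{2t}^{k+1}=s_t^k,\qquad s_{2t+1}^{k+1}=Us_t^k+Ds_{t+1}^k,\qquad s_1^k=U(1+D+\dots+D^{k-1}).$$

Fix $0\le m\le M=\lfloor n/2\rfloor$, and put $\ell=n-m$ and $q=\ell-1$. By these relations, the polynomials
$$\Delta_\mu=\sum_{2^\mu\le t<2^{\mu+1}}\big(s_t^{q+\mu}+s_{t+1}^{q+\mu}\big)$$
satisfy $\Delta_0=2s_1^q-UD^{q-1}$ and
$$\Delta_{\mu+1}=\sum_{2^\mu\le t<2^{\mu+1}}\big((1+2U)s_t^{q+\mu}+(1+2D)s_{t+1}^{q+\mu}\big)=J\Delta_\mu+(U-D)UD^{q-1}.$$
Hence
$$\Delta_m=2J^ms_1^q+UD^{q-1}\Big((U-D)\sum_{\mu<m}J^\mu-J^m\Big).$$
By (3), the second term contributes at most $2^{m-q}\le2$ in absolute value to $\langle D\Delta_m\rangle$. Averaging (2) and summing over $2^m\le t<2^{m+1}$ therefore gives
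$$2^m\Gamma\ge2\langle J^mDs_1^q\rangle-6.$$
Put $j_1=\ell-\lceil\sqrt n\,\rceil$ and $G=\sum_{j=0}^{j_1}UD^{j+1}$. Discarding the remaining terms of $Ds_1^q$ by means of (3), we obtain
$$2^m\Gamma\ge2\langle J^mG\rangle-O(2^{\sqrt n}).\tag{4}$$

*A matrix inequality.* For a polynomial $Q$ of degree at most $\ell$, let $[Q]$ be the $2^\ell\times2^\ell$ matrix obtained by averaging each monomial over its placements on distinct inputs among $\ell$ inputs. As a matrix, $J$ has all entries equal to 1. Thus
$$\langle J^mQ\rangle=N^{-1}\,\mathbf E\;h^T[Q]h,\tag{5}$$
where $h$ is obtained by summing $g$ over the values of $m$ randomly chosen inputs.

The matrix $[D^j]$ links a row with $k$ ones only to columns with $k-j$ ones. In that submatrix the row sums are $(k)_j/(\ell)_j$ and the column sums are $(\ell-k+j)_j/(\ell)_j$, where $(k)_j$ is the falling factorial. The matrix $[UD^{j+1}]$ links the same levels, and its row and column sums are no larger.

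The operator norm of a nonnegative matrix is at most the geometric mean of its largest row sum and its largest column sum. By the arithmetic-geometric mean inequality, both matrices therefore have norm at most
$$\prod_{i<j}\frac{\ell+j-2i}{2(\ell-i)}\le\exp\Big(-\frac{j(\ell-j)}{2\ell}\Big)=:\beta_j.$$

Let $d=[D]=\ell^{-1}\sum_aD_a$, and expand $d^Td^{j+1}$ using $D_a^2=0$. The terms on distinct inputs add up to $(\ell)_{j+2}\,\ell^{-j-2}[UD^{j+1}]$. Since $U_aD_a$ is diagonal with entries 0 and 1, the other terms form a nonnegative matrix bounded entrywise by $(j+1)\ell^{-1}[D^j]$. Consequently,
$$\big\|[UD^{j+1}]-d^Td^{j+1}\big\|\le(j+2)^2\beta_j/\ell .$$
We have $\beta_j\le e^{-j/4}$ for $j\le\ell/2$, and $\beta_j\le e^{-\sqrt n/4}$ for $\ell/2<j\le j_1$. In particular, $\|d\|\le e^{-1/4}$. Summing over $j$ gives, in operator norm,
$$[G]=d^T(1-d)^{-1}d+O(1/n).$$

If $v=(1-d)y$, then $2v^Ty-|v|^2=|y|^2-|dy|^2\ge0$. Taking $v=dh$ yields
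$$2h^T[G]h\ge|dh|^2-O(1/n)|h|^2.$$
Moreover, $[X^2]=(d+d^T)^2+O(1/n)$ and $\|dd^T-d^Td\|\le1/\ell$, because matrices on different inputs commute. Hence
$$h^T[X^2]h\le4|dh|^2+O(1/n)|h|^2.$$
By (5), there is an absolute constant $K$ such that, with $\gamma=K/\sqrt n$,
$$\langle J^mX^2\rangle\le8\langle J^mG\rangle+\gamma^2\langle J^m\rangle.\tag{6}$$

*Comparison of scales.* Put $y_m=\langle J^m\rangle$. These numbers are nonnegative, $y_0=1$ and $y_1\le2$. Since $X=J-1$, (4) and (6) give
$$y_{m+2}-2y_{m+1}+(1-\gamma^2)y_m\le2^{m+2}\Gamma+B\qquad(0\le m\le M),\tag{7}$$
where $0\le B=O(2^{\sqrt n})$.

We may assume $\Gamma<0$ and $\gamma<1$. Then $v_m=y_{m+1}-(1-\gamma)y_m$ satisfies $v_0\le2$ and $v_{m+1}\le(1+\gamma)v_m+B$. Therefore
$$v_m\le(2+mB)(1+\gamma)^m\le2^{O(\sqrt n)}\qquad(m\le M).$$
As $y_{m+1}\le y_m+v_m$, also $y_{M+1}\le2^{O(\sqrt n)}$. Finally, (7) with $m=M$ gives
$$2^{M+2}\Gamma\ge-2y_{M+1}-B\ge-2^{O(\sqrt n)}.$$
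This proves Theorem 1. ∎

## 2. Typical Rules

**Theorem 2.** *For all but a proportion $o(1)$ of the rules with $n$ inputs,*
$$\tau(f)=2^{n-2}-\Big(\sqrt{\tfrac{\ln2}{8}}+o(1)\Big)\,n\,2^{n/2}.$$

Let the values of $g$ be independent fair signs, and put $\kappa=\sqrt{2\ln2}$. By (1), we must show that $C^*/(n\sqrt N)\to\kappa$ in probability.

On the edges of a forest, the products $g(x)g(y)$ are independent fair signs. A sum of at most $m$ of them thus exceeds $s>0$ with probability at most $e^{-s^2/2m}$.

*Upper bound on $C^*$.* The orderings of the blocks correspond to the regions cut out of $\mathbf R^n$ by fewer than $3^n$ hyperplanes, so there are at most $3^{n^2}$ of them. This count alone gives too large a constant, so we group similar orderings.

Haussler's packing theorem [6] concerns a family of subsets of a finite set $\Omega$ with Vapnik–Chervonenkis dimension at most $n$. If any two members differ in at least $\eta|\Omega|$ points, the family has at most $e(n+1)(2e/\eta)^n$ members.

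The sets $\{(x,y):w\cdot(y-x)>0\}$ are cut out by homogeneous half-spaces of $\mathbf R^n$, so their dimension is at most $n$. Take a maximal separated family, with $|\Omega|=N^2$ and $\eta=1/(nN)$. We obtain $2^{n^2+O(n\log n)}$ or fewer generic vectors $w'$, such that every generic $w$ disagrees with one of them on the order of fewer than $N/2n$ pairs.

The two orderings then differ by fewer than $N/2n$ exchanges of adjacent blocks. Each exchange replaces at most two edges. So $C(w)-C(w')$ is a difference of two sums over forests with at most $N/n$ edges each.

Since $3^{n^2}e^{-2n^2}\to0$, with probability $1-o(1)$ all these sums are at most $2\sqrt{nN}$ in absolute value. A union bound over the vectors $w'$ now gives
$$\max_wC(w)\le(\kappa+o(1))\,n\sqrt N\tag{8}$$
with probability $1-o(1)$. This maximum may include weights of either sign.

For the reverse inequality we construct many nearly edge-disjoint paths. Fix $0<\epsilon<1/3$ and put $k=\lfloor(1-\epsilon)n\rfloor$.

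*Spans of random differences.* Call a vector *ternary* if its entries lie in $\{0,\pm1\}$. A subspace of dimension $j$ contains at most $3^j$ ternary vectors. Call a subspace of $\mathbf R^n$ *rich* if it contains more than $2^{n/10}$ of them.

Let $j\le k$, and let the rows of the $j\times n$ matrix $W$ be differences of independent uniform blocks. We claim that, for large $n$,
$$\mathbf P(W\text{ has rank }j\text{ and a rich row space})\le2^{-n^{3/2}}.\tag{9}$$
The argument combines ideas of Odlyzko [7] and Halász [8]; see also [9].

Put $R=\lceil\sqrt n\,\rceil$ and fix an integer $L$ with $3(3/\sqrt L)^\epsilon\le1/4$. On the event in (9), we can choose row vectors $a_1,\dots,a_R\in\mathbf R^j$ successively so that each $a_iW$ is ternary and every nontrivial combination of the $a_i$ has more than $LR$ nonzero entries. Indeed, at each step the forbidden vectors lie in at most $(n+1)^{LR}$ subspaces of dimension at most $(L+1)R$. They exclude only $2^{o(n)}$ ternary vectors $aW$.

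The matrix $T$ with rows $a_i$ keeps rank $R$ when any $LR$ columns are deleted. It therefore has $L$ disjoint nonsingular $R\times R$ submatrices.

Consider a fixed rational matrix $T$ with this last property, and a column $\omega$ of $W$. After clearing denominators, Fourier inversion gives
$$\max_b\mathbf P(T\omega=b)\le\int_{[0,1]^R}\prod_c\cos^2(\pi\theta\cdot T_c)\,d\theta\le\Big(4^{-L}\tbinom{2L}{L}\Big)^R\le L^{-R/2},$$
where the $T_c$ are the columns of $T$. The second step is Hölder's inequality applied to the $L$ submatrices, each of which preserves Lebesgue measure on the torus.

There are at most $2^n$ ways to choose $j$ columns of $W$ forming a nonsingular matrix $W_0$. Condition on these columns. Since $TW_0$ has ternary rows, at most $3^{nR}$ matrices $T$ remain, all rational. For each of them, each of the at least $\epsilon n$ other columns $\omega$ makes $T\omega$ ternary with probability at most $(3/\sqrt L)^R$, independently. The total probability is at most $2^n4^{-nR}$, which proves (9).

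*Nearly disjoint paths.* Let $w$ be uniform in $[0,1]^n$ and put $\delta=n^2/N$. Call a pair $(x,y)$ of distinct blocks *close* if $|w\cdot(y-x)|\le\delta$. All but at most $n/\delta=N/n$ edges of $\Pi_w$ are close.

Call a sequence of $j$ pairs *independent* if their differences are linearly independent. The numbers $w\cdot(y-x)$ are then independent and uniform modulo 1, so all $j$ pairs are close with probability at most $(2\delta)^j$.

Call a positive generic $w\in[0,1]^n$ *good* if the following hold.

(i) At most $N/n$ close pairs have Hamming distance less than $n/5$.

(ii) For each $1\le j\le k$, at most $(N/4n)^j$ independent sequences of $j$ close pairs have differences spanning a rich subspace.

The expected number in (i) is at most $2\delta N2^{0.73n}$. By (9), the expected number in (ii) is at most $(2n^2N)^j2^{-n^{3/2}}$. Markov's inequality shows that $w$ is good with probability $1-o(1)$.

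Fix a good $w$ and draw $w'$ uniformly from $[0,1]^n$. Suppose their paths share more than $4N/n$ edges. Let $\mathcal E$ be the set of edges of $\Pi_w$, oriented increasingly, that are close for both vectors and have Hamming length at least $n/5$. Then $|\mathcal E|\ge N/n$.

A given difference occurs at most $2^{4n/5}$ times in $\mathcal E$. So a subspace that is not rich contains the differences of at most $2^{0.9n}\le N/2n$ members of $\mathcal E$. Let $t_j$ count the independent sequences of $j$ members of $\mathcal E$ whose span is not rich. By (ii),
$$t_0=1,\qquad t_{j+1}\ge\frac N{2n}\,t_j-\Big(\frac N{4n}\Big)^{j+1},$$
whence $t_k\ge(N/4n)^k$.

On the other hand, the expected number of independent sequences of $k$ edges of $\Pi_w$ that are close for $w'$ is at most $(2\delta N)^k$. The two paths therefore share more than $4N/n$ edges with probability at most $(8n^3/N)^k$.

Take a maximal family $\mathcal W$ of good vectors whose paths pairwise share at most $4N/n$ edges. The path of every good vector shares more than $4N/n$ edges with that of some member. Hence, for large $n$,
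$$|\mathcal W|\ge\tfrac12\,(N/8n^3)^k\ge2^{(1-2\epsilon)n^2}.$$

*Lower bound on $C^*$.* Following a method of Frieze [10], we combine a second moment estimate with concentration. Put $\lambda=\kappa\sqrt{1-3\epsilon}$, $s=\lambda n\sqrt N$ and $\theta=s/N$. Let $Z$ count the $w\in\mathcal W$ with $C(w)\ge s$. By Stirling's formula,
$$\mathbf P(C(w)\ge s)=e^{-\lambda^2n^2/2+o(n^2)},$$
so $\mathbf EZ\ge1$ for large $n$.

For distinct $w,w'\in\mathcal W$, the two paths form a multigraph of degree at most 4. It has at most $4N/n$ cycles of length 2 and at most $4^lN$ cycles of length $l$.

On each edge, use $e^{\theta u}=\cosh\theta\,(1+u\tanh\theta)$ with $u=g(x)g(y)$, and expand the product. Only edge sets with all degrees even have nonzero mean, and these are edge-disjoint unions of cycles. Thus
$$\mathbf E\,e^{\theta(C(w)+C(w'))}\le\exp\Big(N\theta^2+\frac{4N}{n}\theta^2+N\sum_{l\ge3}(4\theta)^l\Big)=e^{\lambda^2n^2+o(n^2)}.$$
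Since $\theta s=\lambda^2n^2$, both sums reach $s$ with probability at most $e^{-\lambda^2n^2+o(n^2)}$. It follows that
$$\mathbf P(C^*\ge s)\ge(\mathbf EZ)^2/\mathbf EZ^2\ge e^{-o(n^2)}.$$

Changing one value of $g$ changes $C^*$ by at most 4. The bounded differences inequality [11] gives
$$\mathbf P(|C^*-\mathbf EC^*|\ge a)\le2e^{-a^2/8N}.$$
The last two estimates force $\mathbf EC^*\ge s-o(n\sqrt N)$. The second then gives $C^*\ge s-o(n\sqrt N)$ with probability $1-o(1)$. Since $\epsilon$ is arbitrary, this and (8) prove Theorem 2. ∎

These results also apply to multithreshold elements with weights of either sign. There the least number of thresholds is $\min_w(N-1-C(w))/2$, taken over all generic $w$. It is at most $2^{n-1}+2^{n/2+O(\sqrt n)}$ for every Boolean function. For almost all functions it equals
$$2^{n-1}-\Big(\sqrt{\tfrac{\ln2}{2}}+o(1)\Big)\,n\,2^{n/2}.$$
In particular, the least $k$ in Duch's question is $(1+o(1))2^{n-1}$.

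## 3. Universal Measures

So far $p$ has depended on the rule. Call $p$ *universal* if every CA rule, of any radius, is represented by $(p,A)$ for some $A$. Put $\xi(x)=\sum_kp(k)x(k)$.

A measure is universal exactly when $\xi$ is injective on $\mathcal S$. If all shifts are represented, each $x(k)$ is a function of $\xi(x)$, so $\xi$ is injective. Conversely, let $\xi$ be injective. The configurations on which a rule outputs 0 at the origin, and those on which it outputs 1, have disjoint compact images. A finite union of intervals separates these images.

The method of [1] makes each weight exceed the sum of the smaller ones, which forces exponential decay. Series with distinct subsums need not satisfy this condition; see [12,13] for related work. We determine exactly which decay profiles a universal measure can dominate.

**Theorem 3.** *Let $q:\mathbf Z\to(0,\infty)$ be summable. List its values as $q_1\ge q_2\ge\cdots$, and put $Q_k=\sum_{j>k}q_j$. There are a universal measure $p$ and a constant $c>0$ with $p\ge cq$ if and only if*
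$$\liminf_{k\to\infty}kQ_k=0.$$

Suppose that such a $p$ exists. Let $p_k$ be its decreasing rearrangement and $P_k=\sum_{j>k}p_j$, so that $P_k\ge cQ_k$.

We use an observation of Kakeya [14]. If $p_k\le P_k$ for all $k\ge k_0$, the greedy algorithm writes every number in $[0,P_{k_0}]$ as a subsum of $(p_j)_{j>k_0}$, because the remainder after step $j$ is at most $P_j$. Applied to the number $p_{k_0}$, this contradicts injectivity.

Hence $ckQ_k\le kP_k<kp_k$ for infinitely many $k$. A decreasing summable sequence satisfies $kp_k\to0$, so the condition is necessary.

Conversely, the condition lets us choose $0=k_0<k_1<k_2<\cdots$ so that the numbers $\eta_l=2Q_{k_l}$ satisfy
$$(2k_{l+1}+1)\,\eta_{l+1}\le\eta_l/4\qquad(l\ge1).$$
For $k_{l-1}<j\le k_l$, let $a_j$ be $q_j$ rounded up to a multiple of $2\eta_l$. Give the site carrying $q_j$ the mass $a_j+\eta_j$.

For any sequence $c_j\in\{0,\pm1\}$, regroup the signed sum as
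$$\sum_jc_j(a_j+\eta_j)=\sum_lu_l,\qquad u_l=c_l\eta_l+\sum_{k_{l-1}<j\le k_l}c_ja_j.$$
The choice of the $k_l$ gives
$$\sum_{i>l}|u_i|\le Q_{k_l}+\sum_{i>l}(2k_i+1)\eta_i\le\frac{\eta_l}2+\frac{\eta_l}3<\eta_l.\tag{10}$$
Taking all $c_j=1$ shows that the total mass is finite, which also justifies the regrouping.

Each $u_l$ is an integer multiple of $\eta_l$, and it is an odd multiple when $c_l\ne0$. If the $c_j$ are not all zero, there is thus a first nonzero $u_l$. By (10), the later terms cannot cancel it. All subsums are therefore distinct, and normalizing the masses gives the required $p$. ∎

The minimum $\tau(f)$ can be attained with such a measure. In the construction preceding (1), spread the mass $\epsilon$ in proportion to a universal measure from Theorem 3. The value of $\xi$ then determines the block in the neighborhood, and after that all the other sites. The resulting measure is universal and still dominates a multiple of $q$.

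## 4. Examples

*Example 1.* For the parity rule, $\langle U^uD^v\rangle=(-1/2)^{u+v}$. Hence $b(0)=-N/2$, while $b(1)$ and $b(2)$ both equal $N/6+O(1)$. The lexicographic weights $1,2,4,8,\dots$ correspond to $t=0$ and use $N/3+O(1)$ intervals, however the inputs are ranked. Replacing the weight 1 by 3 reduces this to $N/6+O(1)$.

*Example 2.* No even measure is universal. An even measure cannot represent all mirror-symmetric rules of radius 2 either. The blocks $11000$ and $10010$, extended by zeros, have the same average but are not mirror images. The even measures of [1] thus cover only rules that depend on $x(0)$ and the sums $x(-k)+x(k)$. The measure proportional to $3^{-|2k-1/2|}$ is universal, since its ordered values have ratio $1/3$.

*Example 3.* Let $q(k)=(1+|k|)^{-\alpha}$ with $\alpha>1$. The construction of [1] with this profile requires $\alpha$ to grow with the radius. Here $Q_k$ has order $k^{1-\alpha}$. By Theorem 3, a single measure $p\ge cq$ can represent all rules of all radii if and only if $\alpha>2$.

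Such a $p$ cannot also satisfy $p\le c'q$, since then $P_k/p_k\to\infty$. None of the proofs uses the geometry of $\mathbf Z$. On $\mathbf Z^d$, the condition becomes $\alpha>2d$.

## 5. Conclusion

The representation theorem of [1] has been given an asymptotically optimal form:
$$-\Big(\sqrt{\tfrac{\ln2}{8}}+o(1)\Big)\,n\,2^{n/2}\ \le\ \max_f\tau(f)-2^{n-2}\ \le\ 2^{n/2+O(\sqrt n)}.$$
The left side is the exact second term for almost all rules. The second term for the hardest rule is not determined here. An optimal representation can use a measure that also represents every other rule, and this measure can dominate a multiple of a profile $q$ precisely when $\liminf kQ_k=0$.

## References

1. N. Boccara, H. Fukś, S. Geurten, A new class of automata networks, arXiv:chao-dyn/9610002.
2. D. R. Haring, Multi-threshold threshold elements, *IEEE Trans. Electron. Comput.* EC-15 (1966).
3. V. Bohossian, J. Bruck, Multiple threshold neural logic, *Adv. Neural Inf. Process. Syst.* 10 (1997).
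4. W. Duch, Separability is not the best goal for machine learning, arXiv:1807.02873.
5. S. Olafsson, Y. S. Abu-Mostafa, The capacity of multilevel threshold functions, *IEEE Trans. Pattern Anal. Mach. Intell.* 10 (1988).
6. D. Haussler, Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik–Chervonenkis dimension, *J. Combin. Theory A* 69 (1995).
7. A. M. Odlyzko, On subspaces spanned by random selections of $\pm1$ vectors, *J. Combin. Theory A* 47 (1988).
8. G. Halász, Estimates for the concentration function of combinatorial number theory and probability, *Period. Math. Hungar.* 8 (1977).
9. A. Ferber, V. Jain, Y. Zhao, On the number of Hadamard matrices via anti-concentration, *Combin. Probab. Comput.* 31 (2022).
10. A. M. Frieze, On the independence number of random graphs, *Discrete Math.* 81 (1990).
11. C. McDiarmid, On the method of bounded differences, in *Surveys in Combinatorics*, Cambridge University Press (1989).
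12. S. Głąb, J. Marchwicki, Cardinal functions of purely atomic measures, arXiv:1911.01206.
13. P. Miska, F. Prus-Wiśniowski, J. Ptak, More on Kakeya conditions for achievement sets, *Results Math.* 78 (2023).
14. S. Kakeya, On the partial sums of an infinite series, *Sci. Rep. Tôhoku Imp. Univ.* 3 (1914).
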